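\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\RE}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Optimal Bound on the\\ Combinatorial Complexity of Approximating Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many faces does a polytope need in order to approximate a convex body? Let $K$ be a convex body of unit diameter in $\RE^d$, with $d$ fixed. Arya, da Fonseca, and Mount proved that some polytope within Hausdorff distance $\eps$ of $K$ has $O((\log(1/\eps)/\eps)^{(d-1)/2})$ faces, counting all dimensions. Together with R.~Arya, they later removed the logarithm. Both proofs rest on a layered arrangement of Macbeath regions and on the witness-collector method.

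We give a short, self-contained proof of the optimal bound $O(1/\eps^{(d-1)/2})$. The polytope is obtained by choosing halfspaces greedily and shifting each one by an independent random amount. To count its vertices, we consider the determinant of the facet normals at each vertex. These determinants have sum $O(1)$, their reciprocals have expected sum $O(1/\eps^{d-1})$, and the Cauchy--Schwarz inequality gives the bound.
\end{abstract}

\bigskip
\noindent\textbf{Keywords:} Polytope approximation, combinatorial complexity, cap coverings, random perturbation
\bigskip

\section{Introduction} \label{s:intro}

Replacing a convex body by a nearby polytope is a basic step in discrete and computational geometry, and the cost of working with that polytope often depends on its entire face lattice. Let $K \subset \RE^d$ be a convex body, by which we mean a nonempty compact convex set. An \emph{$\eps$-approximating polytope} for $K$ is a convex polytope at Hausdorff distance at most $\eps$ from $K$. Its \emph{combinatorial complexity} is the number of its faces of dimensions $0$ through $d-1$. We fix $d \ge 2$ and scale $K$ to unit diameter. Constants in asymptotic notation depend on $d$ alone, so all bounds are uniform in $K$.

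Classical constructions of Dudley~\cite{Dud74} and of Bronshteyn and Ivanov~\cite{BrI76} give $\eps$-approximating polytopes with $O(1/\eps^{(d-1)/2})$ facets and vertices, respectively. The Euclidean ball shows that neither bound can be improved. These results say little about the remaining faces, because a polytope with $n$ facets can have on the order of $n^{\lfloor d/2 \rfloor}$ vertices.

Arya, da Fonseca, and Mount~\cite[Theorem~1.1]{AFM17} obtained the right exponent for the total complexity. Their bound is $O(1/\widehat{\eps}^{\,(d-1)/2})$ for all sufficiently small $\eps$, where $\widehat{\eps} = \eps/\log(1/\eps)$. They pack Macbeath regions near the boundary of $K$, count them by means of Dudley's construction, move them into logarithmically many layers according to volume, and apply the witness-collector method of Devillers, Glisse, and Goaoc~\cite{DGG13}. Arya, Arya, da Fonseca, and Mount~\cite{AAFM22} then eliminated the logarithm. To do so they added layers of varying thickness, a correspondence between caps of $K$ and of its polar, and bounds on the Mahler volume. Abdelkader and Mount~\cite{AbM26} have rederived one ingredient, the bound on the number of Macbeath regions, from volume growth in the Hilbert geometry. We know of no earlier proof of either complexity bound that avoids the layered construction.

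In this paper we give such a proof. It yields the optimal bound of~\cite{AAFM22}, and hence also the theorem of~\cite{AFM17}, since $\widehat{\eps} \le \eps$ for small $\eps$.

\begin{theorem} \label{thm:main}
For every convex body $K \subset \RE^d$ of unit diameter and every $0 < \eps \le 1$, there is an $\eps$-approximating polytope $P \supseteq K$ whose combinatorial complexity is $O(1/\eps^{(d-1)/2})$.
\end{theorem}

The proof uses only basic facts about convex sets and polytopes, an affine change of variables, and the AM--GM and Cauchy--Schwarz inequalities. It needs no Macbeath regions, layers, witnesses, or collectors, and it does not use polarity, John's theorem, or Dudley's bound.

Several of its ingredients have precedents. Covering the boundary by caps of small total volume is the idea of the economical cap covering~\cite{ELR70,BaL88}, whose width-based form appears in~\cite{AFM17}. We need only a weak version, which we prove directly. Sch\"utt~\cite{Sch99} similarly combined a greedy choice of caps, in his case of fixed volume, with a packing argument. Volumes of normal cones were related to subdeterminants by Bonifas \textit{et al.}~\cite{BDEHN14}, and Bludov \textit{et al.}~\cite{BGK25} use this relation to count vertices. Kelner and Spielman~\cite{KeS06} shifted constraints at random in their simplex algorithm, and summing over $d$-tuples the probability of forming a face goes back to R\'enyi and Sulanke~\cite{ReS63}. Finally, the exponent $(d-1)/2$ is obtained by balancing a primal volume against a dual one in~\cite{NNR20,AAFM22}, and our use of Cauchy--Schwarz is in the same spirit. What appears to be new is the estimate for reciprocal determinants under random shifts (Lemma~\ref{lem:reciprocal}) and its use to count faces.

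Section~\ref{s:prelim} sets up notation, and Section~\ref{s:cover} constructs the cap covering. Section~\ref{s:approx} defines the random polytope and proves Theorem~\ref{thm:main}. Section~\ref{s:conclusion} records a refinement and two questions.

\section{Geometric Preliminaries} \label{s:prelim}

Let $B$ be the closed unit ball centered at the origin, and let $L = K + \eps B$ be the set of points within distance $\eps$ of $K$. Every polytope $P$ with $K \subseteq P \subseteq L$ is an $\eps$-approximating polytope for $K$.%
\footnote{This remains true if distance is measured between boundaries, as in~\cite{AFM17}. A point of $\partial P$ is not interior to $K$, so its nearest point in $K$ lies on $\partial K$. Conversely, an outer normal segment of length $\eps$ at a point of $\partial K$ ends on $\partial L$, so it meets $\partial P$.}

Given a point $x \in \partial L$, let $u$ be an outer unit normal of $L$ at $x$. The \emph{depth function} at $x$ is the affine function
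\[
  w(y) ~=~ \ang{u,\, x - y}.
\]
It vanishes at $x$ and is nonnegative on $L$. The \emph{cap} at $x$ is the convex set $C = \{y \in L : w(y) < \eps\}$. If $y \in K$, then $y + \eps u \in L$, and so $w(y) = w(y + \eps u) + \eps \ge \eps$. Thus every cap lies in the shell $L \setminus K$. The following standard estimate is the only place where the diameter of $K$ enters.

\begin{lemma} \label{lem:shell}
If $K$ has unit diameter and $\eps \le 1$, then $\vol(L \setminus K) = O(\eps)$.
\end{lemma}

\begin{proof}
Let $e_1, \ldots, e_d$ be the coordinate vectors, and put $K_0 = K$ and $K_j = K_{j-1} + [-\eps e_j, \eps e_j]$. Then $L \subseteq K_d$, and $K_d$ lies in an axis-parallel cube of side $3$. Passing from $K_{j-1}$ to $K_j$ lengthens each chord parallel to $e_j$ by $2\eps$, and so it adds volume at most $2\eps \cdot 3^{d-1}$. Summing over $j$ proves the lemma.
\end{proof}

\section{Greedy Cap Covering} \label{s:cover}

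In this section we cover $\partial L$, with room to spare, by caps whose total volume is comparable to that of the shell. We will not need a bound on the number of caps.

\begin{lemma}[Greedy cap covering lemma] \label{lem:cover}
There are finitely many points $x_1, \ldots, x_k \in \partial L$ whose depth functions $w_i$ and caps $C_i$ have the following properties:
\begin{enumerate}
\item For every $x \in \partial L$ there is an $i$ with $w_i(x) \le \eps/2$.
\item $\sum_{i=1}^k \vol(C_i) \le 3^d \vol(L \setminus K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Having chosen $x_1, \ldots, x_{i-1}$, let $x_i$ be any point of $\partial L$ with $w_j(x_i) > \eps/2$ for all $j < i$, and stop if there is none. For $j < i$ we have $\|x_i - x_j\| \ge w_j(x_i) > \eps/2$. Since $L$ is bounded, the process stops, and then Property~1 holds.

For Property~2, shrink each cap by a factor of $3$ about its point $x_i$, obtaining
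\[
  R_i ~=~ \tfrac{2}{3}\, x_i + \tfrac{1}{3}\, C_i ~\subseteq~ C_i ~\subseteq~ L \setminus K.
\]
Let $j < i$. On $R_j$ we have $w_j < \eps/3$, because $w_j(x_j) = 0$ and $w_j < \eps$ on $C_j$. On $R_i$ we have $w_j \ge \frac{2}{3} w_j(x_i) > \eps/3$, because $w_j \ge 0$ on $C_i$. The sets $R_i$ are therefore pairwise disjoint, and
$\sum_i \vol(C_i) = 3^d \sum_i \vol(R_i) \le 3^d \vol(L \setminus K)$.
\end{proof}

\section{Polytope Approximation} \label{s:approx}

Fix the points of Lemma~\ref{lem:cover}, and let $u_i$ be the unit normal that defines $w_i$. Given \emph{shifts} $t_1, \ldots, t_k$ in the open interval $(\eps/2, \eps)$, define
\[
  P ~=~ \{ y \in \RE^d : w_i(y) \ge t_i \text{ for } i = 1, \ldots, k \}.
\]
We first check that every choice of shifts gives an approximation. We then bound the complexity of $P$ in terms of a sum of reciprocal determinants (Lemma~\ref{lem:count}), and show that random shifts make this sum small (Lemma~\ref{lem:reciprocal}).

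\begin{lemma} \label{lem:apx}
For every choice of shifts, $P$ is a polytope with $K \subseteq P \subseteq L$.
\end{lemma}

\begin{proof}
On $K$ we have $w_i \ge \eps > t_i$ for all $i$, so $K \subseteq P$. By Property~1 of Lemma~\ref{lem:cover}, every $x \in \partial L$ has $w_i(x) \le \eps/2 < t_i$ for some $i$. Thus the convex set $P$ meets $L$ but not $\partial L$, and so $P \subseteq L$. In particular, $P$ is bounded.
\end{proof}

Call the shifts \emph{generic} if no point satisfies more than $d$ of the equations $w_i(y) = t_i$. For a set $I$ of $d$ indices, let $D_I = |\det(u_i : i \in I)|$. When the shifts are generic, each vertex $v$ of $P$ satisfies exactly $d$ of the equations, and their normals are linearly independent. We write $I(v)$ for the set of these $d$ indices, so that $D_{I(v)} > 0$.

\begin{lemma} \label{lem:count}
For generic shifts, the combinatorial complexity of $P$ is at most
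\[
  2^d \left( d! \, \vol(B) \sum_{v} \frac{1}{D_{I(v)}} \right)^{1/2},
\]
where $v$ ranges over the vertices of $P$.
\end{lemma}

\begin{proof}
Let $N$ be the number of vertices. Every face contains some vertex $v$, and is cut out of $P$ by a subset of the $d$ equations indexed by $I(v)$. Hence there are at most $2^d N$ faces.

For each vertex $v$, let $S_v \subseteq B$ be the simplex spanned by the origin and the vectors $u_i$, $i \in I(v)$. Its volume is $D_{I(v)}/d!$. An interior point $a$ of $S_v$ is a combination of these vectors with positive coefficients, so $v$ is the unique maximizer of $\ang{a, \cdot}$ over $P$. The simplices therefore have disjoint interiors, which gives $\sum_v D_{I(v)} \le d! \, \vol(B)$. By the Cauchy--Schwarz inequality,
\[
  N^2 ~\le~ \left( \sum_v D_{I(v)} \right) \left( \sum_v \frac{1}{D_{I(v)}} \right)
      ~\le~ d! \, \vol(B) \sum_v \frac{1}{D_{I(v)}}. \qedhere
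\]
\end{proof}

Now choose the shifts independently, each as the \emph{minimum of $d$ independent uniform samples} from $(\eps/2, \eps)$. Let $q(t) = \Pr[t_i > t]$, and let $g$ be the density of $t_i$. For $\eps/2 < t < \eps$,
\begin{equation} \label{eq:density}
  q(t) ~=~ \left( 2 - \frac{2t}{\eps} \right)^{d}
  \qquad\text{and}\qquad
  g(t) ~=~ -q'(t) ~=~ \frac{2d}{\eps} \, q(t)^{(d-1)/d},
\end{equation}
and $g(t) = 0$ for all other $t$. The distribution is chosen for the exponent $(d-1)/d$, which will let us trade a product of $d$ densities for products of $d-1$ probabilities.

\begin{lemma} \label{lem:reciprocal}
The random shifts are generic with probability one, and
\[
  \Ex \left[ \sum_v \frac{1}{D_{I(v)}} \right] ~\le~ \frac{1}{d} \left( \frac{2d}{\eps} \right)^{d} \, \sum_{i=1}^k \vol(C_i).
\]
\end{lemma}

\begin{proof}
Any $d+1$ of the normals satisfy a nontrivial relation $\sum_i \lambda_i u_i = 0$, and then $\sum_i \lambda_i w_i$ is a constant $c$. The corresponding equations have a common solution only if $\sum_i \lambda_i t_i = c$, which has probability zero. This proves the first claim.

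For each set $I$ of $d$ indices with $D_I > 0$, let $z_I$ be the solution of the equations $w_i(y) = t_i$, $i \in I$. For generic shifts, the sets $I(v)$ are exactly those $I$ for which $z_I \in P$. Therefore
\begin{equation} \label{eq:sum}
  \Ex \left[ \sum_v \frac{1}{D_{I(v)}} \right] ~=~ \sum_{I \,:\, D_I > 0} \frac{\Pr[z_I \in P]}{D_I}.
\end{equation}

Fix such a set $I$. The affine map $y \mapsto (w_i(y))_{i \in I}$ multiplies volumes by $D_I$, so $z_I$ has density $D_I \prod_{i \in I} g(w_i(y))$. Let $p_j(y) = q(w_j(y))$ be the probability that a fixed point $y$ violates the $j$th constraint of $P$. The shifts $t_j$ with $j \notin I$ are independent of $z_I$ and of one another, and $P \subseteq L$ always holds. Hence
\begin{equation} \label{eq:integral}
  \frac{\Pr[z_I \in P]}{D_I} ~=~ \int_L \; \prod_{i \in I} g(w_i(y)) \prod_{j \notin I} \bigl(1 - p_j(y)\bigr) \, dy.
\end{equation}

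Let $\chi_i$ be the indicator function of $C_i$. For $y \in L$, the factor $g(w_i(y))$ vanishes unless $y \in C_i$. So by~\eqref{eq:density},
\[
  \prod_{i \in I} g(w_i(y))
    ~\le~ \left( \frac{2d}{\eps} \right)^{d} \prod_{i \in I} \chi_i(y) \, p_i(y)^{(d-1)/d}
    ~\le~ \frac{1}{d} \left( \frac{2d}{\eps} \right)^{d} \sum_{i \in I} \chi_i(y) \prod_{j \in I \setminus \{i\}} p_j(y).
\]
The second step is the AM--GM inequality for the $d$ terms of the last sum, since each $p_j$ with $j \in I$ occurs in exactly $d-1$ of them. Substituting into~\eqref{eq:integral} and then~\eqref{eq:sum}, and extending the sum to all sets $I$ of $d$ indices, we obtain
\[
  \Ex \left[ \sum_v \frac{1}{D_{I(v)}} \right]
    ~\le~ \frac{1}{d} \left( \frac{2d}{\eps} \right)^{d} \sum_{i=1}^k \int_{C_i}
      \left[ \sum_{I \ni i} \; \prod_{j \in I \setminus \{i\}} p_j(y) \prod_{j \notin I} \bigl(1 - p_j(y)\bigr) \right] dy.
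\]
The integrand is the probability that $y$ violates exactly $d-1$ of the constraints other than the $i$th. It is therefore at most $1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reciprocal} and Property~2 of Lemma~\ref{lem:cover}, some generic choice of shifts satisfies $\sum_v 1/D_{I(v)} = O(\vol(L \setminus K)/\eps^d)$. By Lemma~\ref{lem:apx}, the resulting $P$ is an $\eps$-approximating polytope containing $K$. By Lemma~\ref{lem:count}, its combinatorial complexity is
\begin{equation} \label{eq:final}
  O\left( \sqrt{ \vol(L \setminus K) / \eps^{d} } \right),
\end{equation}
which is $O(1/\eps^{(d-1)/2})$ by Lemma~\ref{lem:shell}.
\end{proof}

\section{Conclusions and Open Problems} \label{s:conclusion}

We have shown that greedily chosen halfspaces, shifted independently at random, attain the optimal combinatorial complexity for $\eps$-approximation. The argument gives a little more. The bound~\eqref{eq:final} was derived with no restriction on $\eps$ or on the diameter of $K$. Since surface area is monotone on convex bodies,
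\[
  \vol(L \setminus K) ~=~ \int_0^{\eps} \area(K + tB) \, dt ~\le~ \eps \cdot \area(L),
\]
and so the complexity is $O(\sqrt{\area(L)}/\eps^{(d-1)/2})$. This is an analogue, for faces of all dimensions, of the area-sensitive bound on the number of facets in~\cite{AFM23}.

We close with two questions. Arya and Mount~\cite{ArM23} bound the number of facets more sharply, in terms of the volume of $K$. Can a variant of the random shifts give the same bound on the total complexity? Also, our proof selects the shifts by averaging. Can good shifts be found deterministically, in time nearly linear in $1/\eps^{(d-1)/2}$, given suitable oracle access to $K$?

\end{document}
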